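# Sharp total variation comparison of random walk on a torus with random interlacements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare simple random walk on $(\mathbb Z/N\mathbb Z)^d$, $d\ge3$, run for time $uN^d$, with random interlacements at the same level $u$. On any subset $A$ of a cube of side $aN$, $a<1$, their total variation distance is of order exactly $\operatorname{cap}(A)/N^{d-2}$. On the whole cube, given that the walk starts and ends outside it, the two laws are mutually contiguous, and their distance converges to the distance between two Gaussian free fields.

## 1. Results

Identify $\mathbb T=(\mathbb Z/N\mathbb Z)^d$ with the lattice points of $[-N/2,N/2)^d$, and put $Q(a)=\mathbb Z^d\cap(-aN/2,aN/2)^d$. Let $X$ be discrete-time simple random walk on $\mathbb T$, started uniformly. Write $t=\lfloor uN^d\rfloor$ and $\mathcal R^u_N=\{X_0,\dots,X_t\}$. Let $\mathcal I^u$ be Sznitman's interlacement set [S1].

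Fix a nonempty set $A\subset Q(a)$. The *profile* $\ell(\gamma)$ of a path records its number of visits to each site of $A$ and its number of crossings of each unoriented edge with both ends in $A$. Let $L^u_N$ be the profile of $X[0,t]$, and $L^u$ the total profile of the interlacement at level $u$. Profiles determine traces on $A$.

### Previous results

Windisch [W] proved that the local pictures of $\mathcal R^u_N$ near finitely many distant points converge in law to independent interlacements. Later work reached larger sets by *sprinkling*, that is, by couplings under which, with high probability,
$$\mathcal I^{u(1-\delta)}\cap A\subset\mathcal R^u_N\cap A\subset \mathcal I^{u(1+\delta)}\cap A .$$
Teixeira and Windisch [TW] and Belius [B] treated mesoscopic cubes. Černý and Teixeira [CT] reached $A=Q(a)$ for every $a<1$. Prévost, Rodriguez and Sousi [PRS, Corollary 5.2] obtained the failure probability $CN^{2d}\lceil uN^{d-2}\rceil\exp(-c\delta\sqrt{uN^{d-2}})$ there. These couplings do not compare the two models at the same level, and they do not transfer general non-monotone events.

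Without sprinkling, de Bernardini, Gallesco and Popov compared the local times of rapidly mixing Markov chains with those of i.i.d. sequences [BGP1]. They also compared interlacements on two distant translates of a set $K$ with independent excursions, with error $C\sqrt u\operatorname{cap}(K)^{3/2}/\mathrm{dist}^{d-2}$ [BGP2].

### New results

**Theorem 1.** Let $d\ge3$ and $0<a<1$.

(i) There is $C=C(d,a)$ such that for all $N$, all $u>0$ and all $A\subset Q(a)$,
$$d_{TV}(L_N^u,L^u)\le C\,\frac{\operatorname{cap}(A)}{N^{d-2}}.$$

(ii) For each $u>0$ there are $c>0$ and $N_0$ such that for all $N\ge N_0$ and all $A\subset Q(a)$,
$$d_{TV}(\mathcal R^u_N\cap A,\ \mathcal I^u\cap A)\ge c\,\frac{\operatorname{cap}(A)}{N^{d-2}}.$$

Thus, for fixed $u$, the traces can be coupled to be *equal* with high probability if and only if $\operatorname{cap}(A)=o(N^{d-2})$. For a cube of side $L\le aN$, the distance is of order $(L/N)^{d-2}$. The theorem of [W] follows from (i): a translate of the union of its $M$ finite windows fits in $Q(1-\frac1{2M})$, and capacity is asymptotically additive over distant sets.

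For macroscopic cubes we compute the limit. Put $\mathcal L=-\frac1{2d}\sum_i\partial_i^2$. Let $\mathfrak g$ be its Green function on $\mathbb R^d$, and $\mathfrak g_{\mathbb T}$ its zero-average Green function on $\mathbb R^d/\mathbb Z^d$. Let $\varphi$ and $\varphi_{\mathbb T}$ be centred Gaussian fields with these covariances, and let $\Lambda=(-a/2,a/2)^d$.

**Theorem 2.** Fix $u>0$ and $0<a<1$, and let $A=Q(a)$. In (i) and (ii), condition the walk on $\{X_0,X_t\notin A\}$.

(i) Both $d_{TV}(L^u_N,L^u)$ and $d_{TV}(\mathcal R^u_N\cap A,\mathcal I^u\cap A)$ converge to
$$d_{TV}(\varphi_{\mathbb T}|_\Lambda,\ \varphi|_\Lambda)\in(0,1).$$
In particular, the limit does not depend on $u$.

(ii) For arbitrary sets $E_N$ of profiles, $P[L^u_N\in E_N]\to0$ if and only if $P[L^u\in E_N]\to0$.

(iii) For monotone sets $E_N$, (ii) also holds for the unconditioned walk.

Parts (ii) and (iii) hold at every level, including the critical level of vacant set percolation. The conditioning in (ii) is needed, since an endpoint in the interior of $A$ is revealed by the parities of the edge counts. Our results do not replace the sprinkled couplings as estimates of very small probabilities.

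The proof is a Lindeberg replacement of pieces of the walk by interlacements, using the splitting technique of Athreya–Ney and Nummelin. The idea that an independent part of the configuration can absorb the errors appears in [BGP1, BGP2] and in Stein–Chen approximation.

## 2. Preliminaries

We use standard random walk estimates [LL]: $g(x)\sim\mathfrak g(x)$ for the Green function of $\mathbb Z^d$, Harnack's inequality, heat kernel bounds, the local limit theorem and the invariance principle. We also use two standard facts.

**(I)** The intensity measure of interlacement trajectories with a marked time is $u$ times the sum over $x\in\mathbb Z^d$ of the law of two-sided simple random walk from $x$. Also, $P[K\cap\mathcal I^u=\emptyset]=e^{-u\operatorname{cap}(K)}$. Both follow from the construction in [S1].

**(P)** Let $H$ be a bounded function of a Poisson process of intensity $\lambda$. Let $\nabla_z$ be the difference caused by adding a point $z$, and $I_p$ the multiple Wiener–Itô integral. The chaos expansion [LP, Chapter 18] gives
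$$\int (E\nabla_{z_1}\cdots\nabla_{z_p}H)^2\,d\lambda^p\le p!\,EH^2,\tag{1}$$
$$E[H\,I_p(f_1\otimes\dots\otimes f_p)]=\int\prod_i f_i(z_i)\,E\nabla_{z_1}\cdots\nabla_{z_p}H\,d\lambda^p.\tag{2}$$

Fix $a<a'<a''<1$, and put $B=Q(a')$, $B'=Q(a'')$ and
$$\varepsilon=\frac{\operatorname{cap}(A)}{N^{d-2}}\le C,\qquad T=2N^2,\qquad v=\frac T{N^d},\qquad \rho_k=\frac{\varepsilon}{\sqrt{1+k\varepsilon}}.$$
We often use $k\rho_k^2\le\varepsilon$ and $\rho_k\le C(1+|k-l|)^{1/2}\rho_l$.

Constants may depend on $d,a,a',a''$ and on the order of the differences involved. They never depend on $N$ or $A$, and they depend on $u$ only in Sections 6 and 7. We take $N$ large, since Theorem 1(i) is trivial for bounded $N$.

### Excursions

An *excursion* is a path $\gamma$ that visits $B$, has endpoints $\gamma^-,\gamma^+$ outside $B'$, and otherwise lies in $B'$. Its number of steps is $|\gamma|$. Let $\Gamma$ be the set of excursions visiting $A$, with weights $\mu(\gamma)=(2d)^{-|\gamma|}$. We also write $\mu$ for the image of this measure on nonzero profiles, and $\nu$ for that image normalised to a probability.

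Each $\gamma$ occurs at rate $N^{-d}\mu(\gamma)$ in the stationary walk, and on average $u\mu(\gamma)$ times in the interlacement. Let $\zeta$ be the exit time of $B'$ and $H_A$ the entrance time of $A$.

**Lemma 3.** For $y$ in the inner boundary of $B$ and $w\ne0$,
$$P_y[\ell(X[0,\zeta])=w]\asymp\varepsilon\nu(w),\qquad E_y[e^{c\zeta/T};H_A<\zeta]\le C\varepsilon.$$
Moreover, $\mu(\Gamma)\asymp\operatorname{cap}(A)$ and $\sum_\Gamma\mu(\gamma)|\gamma|^2\le CN^4\operatorname{cap}(A)$.

*Proof.* Last-exit decompositions, for the free walk and for the walk killed at $\zeta$, give $P_y[H_A<\zeta]\asymp\varepsilon$ and
$$\sum_{x\in B'}P_x[H_A<\zeta]\le C(d)(a''N)^2\operatorname{cap}(A).\tag{3}$$
The function $y\mapsto P_y[\ell(X[0,\zeta])=w]$ is nonnegative and harmonic on $B'\setminus A$. By Harnack's inequality, its values on the boundary of $B$ are comparable. Splitting an excursion at its first visit to $B$ gives
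$$\mu(w)=\sum_y e(y)P_y[\ell(X[0,\zeta])=w],$$
where $e(y)$ is the probability of leaving $B'$ before returning to $B$. Since $\sum_ye(y)\asymp N^{d-2}$, the first and third claims follow.

For $j\ge1$, the killed heat kernel at time $jT$ is at most $Ce^{-cj}N^{-d}$. So (3) gives $P_y[jT\le H_A<\zeta]\le Ce^{-cj}\varepsilon$. The Markov property at $H_A$ now gives the second claim. This bounds the second moment of the length after the first visit to $B$. Reversal bounds the length before it. ∎

### Renewals

Condition on $X_0$. Choose a cube of side $\asymp N$ in the fundamental domain, at distance $\asymp N$ from $B'$ and from the boundary of that domain. Let $\mathsf b$ consist of its sites with the parity of $X_0$, and let $\sigma$ be uniform on $\mathsf b$. All estimates below hold for both parities. For some constant $q>0$,
$$p(x,y):=P_x[X_T=y,\ X[0,T]\cap B'=\emptyset]\ge q\sigma(y),\qquad x,y\in\mathsf b.$$
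If the walk goes from $x\in\mathsf b$ to $y\in\mathsf b$ during $[(k-1)T,kT]$ and avoids $B'$, declare $k$ a *renewal* with probability $q\sigma(y)/p(x,y)$, using an independent coin.

Given a renewal at $k$ and the past up to time $(k-1)T$, the position $X_{kT}$ has law $\sigma$. No excursion overlaps that block. For a cycle between successive renewals, record its duration $\tau T$ and the list $w_1,\dots,w_n$ of its excursion profiles. These records are therefore i.i.d.

Write $\mathbf P,\mathbf E$ for a cycle started from $\sigma$, and put $\kappa=\sum_i w_i$ and $\bar\tau=\mathbf E\tau$. Note that $\mathbf P[\kappa=0,\tau=1]=q$.

From any point outside $B'$, at any time,
$$\text{a renewal precedes the next visit to }B\text{ with conditional probability at least }c.\tag{4}$$
Indeed, by the invariance principle, with probability at least $c$ the walk avoids $B$ and is in $\mathsf b$ at the multiple of $T$ lying between $T$ and $2T$ steps ahead. For even $N$ the parity is automatically correct. For odd $N$ we can correct it by winding once around the torus.

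Call a random list, padded with zeros, *tame with weight $Y$* if $EY^4\le C$ and, for $w\neq0$, $p\ge1$ and $i_1<\dots<i_p$,
$$P[w_i=w\mid w_1,\dots,w_{i-1}]\le C\varepsilon\nu(w),\qquad E[Y^4;w_{i_1},\dots,w_{i_p}\ne0]\le C\varepsilon^pe^{-ci_p}.\tag{5}$$

**Lemma 4.** From any starting point, the list of excursion profiles before the first renewal $\tau$ is tame with weight $e^{c\tau}$. The list of an interlacement of level at most $v$ is tame with weight $1$, and so is the list of one interlacement trajectory conditioned to hit $B$. Moreover,
$$\mathbf P[\kappa=w]\ge c\varepsilon\nu(w),\qquad \mathbf E\,\#\{i:w_i=w\}=\bar\tau v\mu(w).\tag{6}$$
The probability $\pi_k$ of a renewal at $k$, starting from $\sigma$ with $\pi_0=1$, equals $1/\bar\tau+O(e^{-ck})$.

*Proof.* The first bound in (5) follows from Lemma 3.

For the second, after the first exit from $B'$ divide the walk into rounds: go to $B$, then leave $B'$. Let $\xi T$ be the duration of a round. For small $c$, the conditional expectation of $e^{c\xi}$ is at most $C$. Restricted to rounds without a renewal, it is at most $1-c'$, by (4). Restricted to rounds visiting $A$, it is at most $C\varepsilon$. The contribution of $\{n=k\}$ to the second expectation in (5) is thus at most $C\varepsilon^p(1-c')^{k-p}$. Sum over $k\ge i_p$. The case $p=0$ bounds the exponential moment of $\tau$.

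For interlacements, list the excursions trajectory by trajectory. The number of trajectories hitting $B$ is Poisson with bounded mean. After each excursion, the list therefore ends with conditional probability at least $c$, and (5) follows in the same way.

For the first part of (6), let the walk hit $B$ before time $T$, produce the profile $w$, and then renew before returning to $B$. The second part follows from the ergodic theorem and the law of large numbers for cycles.

Finally, $\pi_k=qP_\sigma[X_{(k-1)T}\in\mathsf b]$ for $k\ge1$. This converges exponentially, because $T$ is even and all eigenvalues of the walk other than $\pm1$ have modulus at most $1-cN^{-2}$. The renewal theorem identifies the limit. ∎

### A calculus of differences

For a bounded function $F$ of a vector $\omega$ of site and edge counts, put
$$S_wF(\omega)=F(\omega+w),\qquad D_w=S_w-1,\qquad D_\gamma=D_{\ell(\gamma)},$$
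$$[F]_p=\varepsilon^p\sup_\omega\|D_{w_1}\cdots D_{w_p}F(\omega)\|_{L^{4/3}(\nu^p)},\qquad [F]_0=\|F\|_\infty.$$
Then $[F]_{p+1}\le2\varepsilon[F]_p$. All our operators are summable linear combinations of shifts, so **they commute**. Averages of shifts do not increase any $[\cdot]_p$.

Write $\mathcal O_k$ for any operator satisfying $[\mathcal O_kF]_p\le C[F]_{p+k}$ for every $p\ge0$. Thus $\mathcal O_j\mathcal O_k=\mathcal O_{j+k}$. For a list with sum $\kappa$, put
$$D^{(j)}_\kappa=\sum_{i_1<\dots<i_j}D_{w_{i_1}}\cdots D_{w_{i_j}},\qquad D_\kappa^{(0)}=1.$$

**Lemma 5.** For a tame list with weight $Y$,
$$E[YD^{(k)}_\kappa]=\mathcal O_k,\qquad E[YS_\kappa]=\sum_{j<k}E[YD_\kappa^{(j)}]+\mathcal O_k.$$
Also, $E[Y(S_{\kappa^\circ}-1)]=\mathcal O_1$ if $\kappa^\circ$ is the sum of any random initial segment of the list.

*Proof.* Telescoping $k$ times shows that
$$\Big(S_\kappa-\sum_{j<k}D^{(j)}_\kappa\Big)F(\omega)=\sum_{i_1<\dots<i_k}D_{w_{i_1}}\cdots D_{w_{i_k}}F(\omega+w_1+\dots+w_{i_1-1}).$$
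A summand vanishes unless all $k$ selected profiles are nonzero. By Hölder's inequality and (5), the expectation of its absolute value times $|Y|$ is at most
$$C(\varepsilon^ke^{-ci_k})^{1/4}(\varepsilon^k)^{3/4}\varepsilon^{-k}[F]_k.$$
This is summable. If $p$ further differences are present, integrate the $4/3$ power of the Hölder bound against $\nu^p$ before taking the supremum over base points. The other two claims follow from the same estimate. ∎

In particular, for the list before the first renewal and any event $\mathcal A\subset\{\tau\ge j\}$,
$$E[S_{\kappa^\circ};\mathcal A]=P[\mathcal A]+e^{-cj}\mathcal O_1.\tag{7}$$

## 3. Smoothing

Define $R_uF(\omega)=EF(\omega+L^u)$, $R=R_v$ and $\Delta=R-1$. Thus $R^k=R_{kv}$. For i.i.d. cycles $(\kappa_i,\tau_i)$, define
$$U_kF(\omega)=\sum_{i\ge0}\mathbf E[F(\omega+\kappa_1+\dots+\kappa_i);\ \tau_1+\dots+\tau_i=k].$$
This operator has total mass $\pi_k\le1$.

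**Lemma 6.** If $|G|\le1$, then for $p\ge1$,
$$\sup_\omega\|D_{\gamma_1}\cdots D_{\gamma_p}R_uG(\omega)\|_{L^2(\mu^p)}\le\sqrt{p!}\,(C/u)^{p/2},\tag{8}$$
with $C$ independent of $p$. Moreover,
$$[R^kG]_p+[U_kG]_p\le C\rho_k^p.\tag{9}$$

*Proof.* By (I), an occurrence of $\gamma$ is the only excursion of its trajectory with probability at least $c$. So trajectories of profile $w$ have intensity at least $cu\mu(w)$, and (1) gives (8). Hence $[R^kG]_p\le C(\varepsilon/k)^{p/2}$. The bound $C\varepsilon^p$ is trivial for both terms of (9). It remains to prove $[U_kG]_p\le C(\varepsilon/k)^{p/2}$ for $k\ge1$.

Let $(K_s,\Theta_s)$ be the sum of a Poisson($s$) number of copies of $(\kappa,\tau)$, and put
$$\Psi_s(\omega,k)=E[G(\omega+K_s);\Theta_s=k].$$
Since $\int_0^\infty e^{-s}s^i/i!\,ds=1$, we have $U_kG(\omega)=\int_0^\infty\Psi_s(\omega,k)\,ds$. Adding a cycle $z=(w,j)$ gives the difference
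$$\nabla_z\Psi_s(\omega,k)=\Psi_s(\omega+w,k-j)-\Psi_s(\omega,k).$$

Let $s\ge1$. The number of cycles equal to $z_0=(0,1)$ is Poisson and independent of the others, so $\sup_iP[\Theta_{s/2}=i]\le Cs^{-1/2}$. If $\Theta_s=k$, one of the two independent halves of $\Theta_s$ deviates from its mean by at least $|k-s\bar\tau|/2$. Moment bounds therefore give, for every $M$,
$$P[\Theta_s=k]\le C_Ms^{-1/2}(1+|k-s\bar\tau|/\sqrt s)^{-2M}.$$
Apply (1) to the first half, with $H=\Psi_{s/2}(\omega+K_{s/2},k-\Theta_{s/2})$. Since $EH^2\le Cs^{-1/2}P[\Theta_s=k]$,
$$\|\nabla^p\Psi_s(\omega,k)\|_{L^2(\mathbf P^p)}\le C_Ms^{-(p+1)/2}(1+|k-s\bar\tau|/\sqrt s)^{-M}.$$
For $s\le1$, this norm is at most $Ce^{-ck}$, by the exponential tail of $\tau$. Taking $M$ large, we obtain
$$\int_0^\infty\|\nabla^p\Psi_s(\omega,k)\|_{L^2(\mathbf P^p)}\,ds\le Ck^{-p/2}.\tag{10}$$

To add a profile without changing the total time, we add its cycle and remove copies of $z_0$. For $z=(w,j)$,
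$$D_w\Psi_s(\omega,k)=\nabla_z\Psi_s(\omega,k+j)-\sum_{i=1}^j\nabla_{z_0}\Psi_s(\omega,k+i).\tag{11}$$
Let $\mathbf P_1=\mathbf P[\,\cdot\mid\kappa\ne0]$. By Lemma 4,
$$\mathbf P_1\le C\varepsilon^{-1}\mathbf P,\quad \delta_{z_0}\le C\varepsilon^{-1}\mathbf P,\quad \mathbf P_1[\kappa=w]\ge c\nu(w),\quad \mathbf P_1[\tau\ge i]\le Ce^{-ci}.$$
Use (11) in each of the $p$ variables, with independent cycles of law $\mathbf P_1$. Hölder's inequality with $\frac34=\frac14+\frac12$, followed by (10), gives
$$\|D_{w_1}\cdots D_{w_p}U_kG(\omega)\|_{L^{4/3}(\nu^p)}\le C\sum_{i_1,\dots,i_p\ge1}e^{-c\sum_l i_l}\,\varepsilon^{-p/2}\Big(k+\sum_l i_l\Big)^{-p/2}.$$
The right side is at most $C(\varepsilon k)^{-p/2}$, as required. ∎

## 4. The upper bound

Let $W_m$ be the averaging operator that adds the profiles of all cycles started before time $mT$, with a renewal at $0$. Thus $W_m=1$ for $m\le0$, and for $m\ge1$,
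$$W_m=\mathbf E[S_\kappa W_{m-\tau}]=\sum_{k=1}^mU_{m-k}\,\mathbf E[S_\kappa;\tau\ge k].\tag{12}$$
By (12), the bound (9) also holds for $W_k$. Let $\Xi_t$ be the total profile of the excursions contained in $X[0,t]$.

**Lemma 7.** Let $m=\lfloor t/T\rfloor$ and $|G|\le1$. For all $x\in\mathbb T$ and $\mathsf E\subset\mathbb T$,
$$E_x[G(\Xi_t);X_t\in\mathsf E]=P_x[X_t\in\mathsf E]\,W_mG(0)+O(\rho_m).\tag{13}$$
Also, $\|W_mG-\bar\tau U_mG\|_\infty\le C(m+1)^{-1/2}$.

*Proof.* Both claims hold for constants, so assume $G(0)=0$. Put $y_k=U_kG(0)$, which vanishes for $k\le0$. Decomposing at the first cycle and using (7) and (9) gives
$$y_k=\mathbf Ey_{k-\tau}+e_k,\qquad |e_k|\le C\rho_k\quad(k\ge1).$$
So $y=\pi*e$. The increments of $\pi$ decay exponentially, hence
$$|y_k-y_{k-1}|\le C\rho_k,\qquad |y_k|\le Ck\varepsilon.\tag{14}$$
Now (12), (7), (9) and (14) give $W_mG(0)=\bar\tau y_m+O(\rho_m)$. Applied to translates of $G$, this proves the second claim.

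For (13), decompose according to the first renewal $j$ and the last renewal $m-k$ in $[1,m]$. Put
$$\alpha_j=P_x[\tau=j],\qquad \beta_k=P_\sigma[\tau>k,\ X_{t-(m-k)T}\in\mathsf E].$$
Both sequences decay exponentially. The event of no renewal contributes $O(\varepsilon e^{-cm})$ by (7). Applying (7) to the two end pieces and (9) to the middle piece, and then using (14), we find that the left side of (13) is
$$\sum_{j+k\le m}\alpha_j\beta_k\,y_{m-j-k}+O(\rho_m)=y_m\sum_k\beta_k+O(\rho_m).$$
The same decomposition gives
$$P_x[X_t\in\mathsf E]=\sum_{j+k\le m}\alpha_j\beta_k\pi_{m-j-k}+O(e^{-cm})=\bar\tau^{-1}\sum_k\beta_k+O(e^{-cm}).$$
Combining the two proves (13). ∎

Put $\mathcal M=v\sum_w\mu(w)D_w=\mathcal O_1$, and let $\kappa'$ refer to the list of an interlacement of level $v$. Lemma 5 and (6) give
$$\Delta=\mathcal M+ED^{(2)}_{\kappa'}+\mathcal O_3,\qquad \mathbf ED^{(1)}_\kappa=\bar\tau\mathcal M.\tag{15}$$
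Define the operator $\mathcal G$ by
$$\bar\tau v\,\mathcal G=\mathbf ED_\kappa^{(2)}-\mathbf E[\tau D^{(1)}_\kappa]\,\mathcal M+\mathbf E\tbinom{\tau+1}2\,\mathcal M^2-\bar\tau\,ED^{(2)}_{\kappa'}.\tag{16}$$
Then $v\mathcal G=\mathcal O_2$.

**Proposition 8.** For $m\ge1$ and $|G|\le1$, in supremum norm,
$$W_mG-R^mG=O(\varepsilon),\tag{17}$$
$$W_mG-R^mG=v\sum_{k=0}^{m-1}W_kR^{m-k}\mathcal GG+O(\rho_m+\varepsilon m^{-1/3}).\tag{18}$$

*Proof.* Put $\mathcal E_l=\mathbf E[S_\kappa R^{(l-\tau)_+}]-R^l$ for $l\ge1$. Solving the renewal equation (12) gives
$$W_m-R^m=\sum_{k=0}^{m-1}U_k\mathcal E_{m-k}.\tag{19}$$
For $j\le l$ we have the polynomial identity
$$R^{l-j}=R^l\Big(1-j\Delta+\tbinom{j+1}2\Delta^2\Big)-\Delta^3\sum_{i=0}^{j-1}\tbinom{i+2}2R^{l-j+i}.$$
Use it on $\{\tau\le l/2\}$, and use (7) and $\Delta=\mathcal O_1$ on $\{\tau>l/2\}$. This yields
$$\mathcal E_l=R^l\Big\{\mathbf E\Big[S_\kappa\Big(1-\tau\Delta+\tbinom{\tau+1}2\Delta^2\Big)\Big]-1\Big\}+R^{\lfloor l/2\rfloor}\mathcal O_3+e^{-cl}\mathcal O_1.$$
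Expand the braces by Lemma 5. The first-order terms cancel by (15), and what remains is $\bar\tau v\mathcal G+\mathcal O_3$.

In (19), either $k$ or $\lfloor(m-k)/2\rfloor$ is at least $(m-1)/3$. As the operators commute, (9) bounds the total of the error terms by
$$Cm\rho_m^3+C\sum_{k<m}e^{-c(m-k)}\rho_k\le C\rho_m.$$
Therefore
$$W_mG-R^mG=\bar\tau v\sum_{k<m}U_kR^{m-k}\mathcal GG+O(\rho_m).$$
Each term $vU_kR^{m-k}\mathcal GG$ is $O(\rho_m^2)$, which proves (17). By Lemma 7, replacing $\bar\tau U_k$ by $W_k$ costs at most
$$C\sum_{k<m}(k+1)^{-1/2}\frac{\varepsilon}{m-k}\le C\varepsilon m^{-1/3}.$$
This proves (18). ∎

**Proof of Theorem 1(i).** By (3) and reversibility,
$$P[L_N^u\ne\Xi_t]\le C(d)(a'')^2\varepsilon.\tag{20}$$
For $m=\lfloor t/T\rfloor$ we have $0\le u-mv\le v$. So Lemmas 5 and 6 give
$$\|R_uG-R^mG\|_\infty\le C\rho_m\qquad(|G|\le1).\tag{21}$$
Combine (20), (13), (17) and (21). Note that (17) is trivial for $m=0$. ∎

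## 5. The second-order term

Let $g_{\mathbb T}$ be the zero-average Green function of the walk on $\mathbb T$. Put $r_N=g_{\mathbb T}-g$ and $r=\mathfrak g_{\mathbb T}-\mathfrak g$. The function $r$ is smooth and even on $(-1,1)^d$, and $\mathcal Lr=-1$. Uniformly for $x/N$ in compact subsets of $(-1,1)^d$,
$$N^{d-2}r_N(x)-r(x/N)\to0.\tag{22}$$
To see this, write $r_N(x)=\int_0^\infty(\sum_{k\ne0}p_s(x+kN)-N^{-d})\,ds$, where $p_s$ is the continuous-time kernel on $\mathbb Z^d$. Heat kernel bounds and the spectral gap show that times outside $[\delta N^2,N^2/\delta]$ contribute $O(\delta^{1/2}N^{2-d})$. On that interval, apply the local limit theorem.

**Lemma 9.** We have $\mathcal G=\sum_{\gamma,\gamma'\in\Gamma}\mu(\gamma)\mu(\gamma')\,k_N(\gamma,\gamma')D_\gamma D_{\gamma'}$, where
$$k_N(\gamma,\gamma')=\frac14\sum_{i,j\in\{+,-\}}r_N(\gamma^i-\gamma'^j)-\frac{|\gamma|+|\gamma'|-1}{2N^d}.$$

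*Proof.* Both sides are summable combinations of the operators $D_wD_{w'}$. By polarisation, it suffices to compare them after replacing each $D_w$ by a bounded number $f(w)$, with $f(0)=0$.

Let $Y$ and $Y'$ be the sums of $f$ over the lists of a cycle and of a level-$v$ interlacement, and put $b=v\mu(f)$. By (6) the diagonal terms cancel, and twice the right side of (16) becomes
$$\mathbf E(Y-b\tau)^2-\bar\tau\operatorname{Var}Y'.$$
Abbreviate $\langle k\rangle=\sum\mu(\gamma)\mu(\gamma')f(\ell(\gamma))f(\ell(\gamma'))k(\gamma,\gamma')$. By (I),
$$\operatorname{Var}Y'=v\big(\mu(f^2)+\langle2g(\gamma^+-\gamma'^-)\rangle\big).$$

By Wald's second identity, $\mathbf E(Y-b\tau)^2/(\bar\tau T)$ is the asymptotic variance per step of the sum of $f$ over the excursions of the walk. Shifting time by one step shows that this does not depend on the starting parity. We may therefore compute it in stationarity.

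Distinct excursions do not overlap. For $n\ge|\gamma|$, the probability of seeing $\gamma$ at time $0$ and $\gamma'$ at time $n$ is $N^{-d}\mu(\gamma)\mu(\gamma')P_{\gamma^+}[X_{n-|\gamma|}=\gamma'^-]$. Cesàro summation of the covariances gives
$$\mathbf E(Y-b\tau)^2=\bar\tau v\Big(\mu(f^2)+\big\langle2g_{\mathbb T}(\gamma^+-\gamma'^-)-N^{-d}(2|\gamma|-1)\big\rangle\Big).$$
Subtract and symmetrise in $\gamma,\gamma'$. Then average over the reversals of $\gamma$ and of $\gamma'$, which preserve both $\mu$ and $\ell$. ∎

**Lemma 10.** We have $r(0)<0$ for $3\le d\le10$, and $r(0)>0$ for $d\ge11$.

*Proof.* Let $\vartheta(s)=\sum_{n\in\mathbb Z}e^{-\pi n^2s}$. The heat kernel representation and the identity $\vartheta(s)=s^{-1/2}\vartheta(1/s)$ give
$$\frac{2\pi}d\,r(0)=\int_0^\infty(\vartheta(s)^d-1-s^{-d/2})\,ds=\mathcal J_d-\frac d{d-2},$$
where $\mathcal J_d=\int_1^\infty(\vartheta(s)^d-1)(1+s^{d/2-2})\,ds$. The right side increases with $d$, so it suffices to check $d=10$ and $d=11$.

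Put $j_k=\int_1^\infty e^{-\pi k(s-1)}(1+s^3)\,ds$, which decreases in $k$. We have $j_1=1.195\ldots$, $j_2=0.422\ldots$ and $\vartheta(1)^{10}<2.292$. Expanding $\vartheta^d$ in powers of $e^{-\pi s}$ gives
$$\mathcal J_{10}\le20e^{-\pi}j_1+(\vartheta(1)^{10}-1-20e^{-\pi})j_2<1.22<10/8,$$
$$\mathcal J_{11}\ge22e^{-\pi}j_1+220e^{-2\pi}j_2>1.30>11/9.\qquad∎$$

## 6. Proof of Theorem 1(ii)

Fix $u$ and put $m=\lfloor t/T\rfloor$.

**Step 1: one point.** Let $\lambda_k$ be the eigenvalues of $1-P$, where $P$ is the transition matrix on $\mathbb T$ and $\lambda_0=0$. Since $\lambda_k\asymp|k|^2/N^2$,
$$\delta_N:=N^{-2d}\sum_{k\ne0}\lambda_k^{-2}=o(N^{2-d}).$$
Let $\alpha\in(0,\min_{k\ne0}\lambda_k)$ solve $1/\alpha=\sum_{k\ne0}(\lambda_k-\alpha)^{-1}$. Then $\alpha\le CN^{-d}$, and so $(\alpha N^d)^{-1}=g_{\mathbb T}(0)+O(\delta_N)$.

The function $(1-P-\alpha)^{-1}1_{\{0\}}$ vanishes at $0$. It is therefore an eigenfunction, with eigenvalue $1-\alpha$, of the walk killed at $0$. The squared cosine of its angle with the constants is $\alpha^{-2}/\sum_k(\lambda_k-\alpha)^{-2}=1-O(\delta_N)$. Hence $P[0\notin\mathcal R^u_N]=(1-\alpha)^t+O(\delta_N)$. By (22),
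$$P[0\notin\mathcal R_N^u]-e^{-u/g(0)}=\Big(\frac{u\,r(0)}{g(0)^2}e^{-u/g(0)}+o(1)\Big)N^{2-d}.$$
By Lemma 10, this proves (ii) for all sets of capacity below any fixed constant.

**Step 2: an expansion for sets of small diameter.** Take $(a,a',a'')=(\eta,2\eta,3\eta)$ with $\eta$ small, and let $|G|\le1$. In Steps 2–4 we indicate all dependence on $\eta$.

By (9) and (17),
$$\|(W_k-R^k)R^{m-k}v\mathcal GG\|_\infty\le C_\eta\min\Big(\frac\varepsilon m,\frac{\varepsilon^2}{m-k}\Big)\le\frac{C_\eta\varepsilon^{3/2}}{\sqrt{m(m-k)}}.$$
So the main term of (18) is $mv\mathcal GR^mG+O_\eta(\varepsilon^{3/2})$.

The last two estimates of Lemma 3 and the bound (8) concern only $\mathbb Z^d$, at scale $\eta N$. They therefore hold with constants independent of $\eta$. By (22), for large $N$,
$$\|N^{d-2}k_N-r(0)\|_{L^2(\mu^2)}\le C\eta\operatorname{cap}(A).$$
Cauchy–Schwarz and (8) now give $mv\mathcal GR^mG=\frac12r(0)m\mathcal M^2R^mG+O(\eta\varepsilon)$.

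We also have $\mathcal M^2=\Delta^2+\mathcal O_3$ and $\rho_m\le C\varepsilon/\sqrt{\operatorname{cap}(A)}$. Using (13), (20) and (21), we obtain
$$EG(L_N^u)-EG(L^u)=\tfrac12r(0)\,m\Delta^2R^mG(0)+O(\eta\varepsilon)+\varepsilon\,O_\eta\big(\operatorname{cap}(A)^{-1/2}+\varepsilon^{1/2}+m^{-1/3}\big).\tag{23}$$

**Step 3: a test function.** Let $e_A$ be the equilibrium measure of $A$, and consider $Y=\sum_xe_A(x)1\{x\text{ is vacant}\}$. For the interlacement at level $s\in[u/2,u+4]$, its mean is $\operatorname{cap}(A)e^{-s/g(0)}$. Since
$$P[x,y\notin\mathcal I^s]=\exp\Big(-\frac{2s}{g(0)+g(x-y)}\Big),\tag{24}$$
its variance is at most $C\sum_{x,y} e_A(x)e_A(y)g(x-y)=C\operatorname{cap}(A)$.

Choose $K=K(d,u)$ large, suppose that $\operatorname{cap}(A)\ge K^2$, and put $h=\lceil K/(v\sqrt{\operatorname{cap}(A)})\rceil$. By Chebyshev's inequality, there is an event $\mathcal S$ determined by $Y$ that has probability at least $3/4$ at level $(m+h)v$, and at most $1/4$ at levels $mv$ and $(m+2h)v$.

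The function $G=h^{-2}\sum_{0\le i,j<h}R^{i+j}1_{\mathcal S}$ takes values in $[0,1]$ and depends only on the trace. It satisfies
$$m|\Delta^2R^mG(0)|=mh^{-2}|(R^h-1)^2R^m1_{\mathcal S}(0)|\ge mh^{-2}\ge c(d,u)\varepsilon.$$

**Step 4: conclusion.** Fix $\eta$ small enough in (23). We obtain constants $K_1,\varepsilon_1>0$ such that (ii) holds whenever $A\subset Q(\eta)$ and $K_1\le\operatorname{cap}(A)\le\varepsilon_1N^{d-2}$.

For general $A$, subadditivity gives a subset lying in a translate of $Q(\eta)$, with capacity at least $c\operatorname{cap}(A)$. Delete points from it until its capacity is at most $\varepsilon_1N^{d-2}$. Each deletion lowers the capacity by at most $1$, so it stays at least $c'\operatorname{cap}(A)$. If it is at least $K_1$, apply the preceding case to this subset. Otherwise $\operatorname{cap}(A)$ is bounded, and Step 1 applies. ∎

## 7. Proof of Theorem 2

Now $A=Q(a)$, so $\varepsilon\asymp1$ and $m\asymp N^{d-2}$.

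### The Gaussian measures

Let $\mathcal H$ be the completion of $C_c^\infty(\mathbb R^d)$ for the norm $\|V\|^2=E\varphi(V)^2$. Let $\mathcal H_\Lambda$ be the closure of $C_c^\infty(\Lambda)$ in $\mathcal H$. The functions $\mathcal Lh$, $h\in C_c^\infty(\mathbb R^d)$, are dense in $\mathcal H$.

Cut off $r$ smoothly and expand it in a Fourier series of period $2$. For $x,y$ in a neighbourhood of $[-a''/2,a''/2]^d$, this gives
$$r(x-y)=\sum_jc_jh_j(x)h_j(y),\qquad\sum_j|c_j|\,\|h_j\|_{C^2}^2<\infty,\tag{25}$$
where the $h_j$ are smooth and supported in a common compact set. Put $V_j=\mathcal Lh_j$, and let $\Pi$ be the projection onto $\mathcal H_\Lambda$. On $\mathcal H_\Lambda$, the quadratic form of $r$ is that of the trace class operator $\mathsf K=\sum_jc_j\,\Pi V_j\otimes\Pi V_j$. It is nonzero, because $\mathcal Lr=-1$.

Moreover, $1+\mathsf K\ge c$. Indeed, let $V\in C_c^\infty(\Lambda)$. Cut off $\mathfrak g*V$ and subtract a bump function supported outside $\Lambda$. By Sobolev's inequality, this produces a mean-zero function $\tilde h$ on the torus that equals $\mathfrak g*V$ on $\Lambda$ and has energy at most $C\|V\|^2$. Hence
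$$\|V\|^4=\Big(\int V\tilde h\Big)^2\le C\|V\|^2\,E\varphi_{\mathbb T}(V)^2.$$

Let $\beta_i$ be the eigenvalues of $\mathsf K$, and $\xi_i$ the corresponding standard Gaussian coordinates of $\varphi|_\Lambda$. For $s\in[0,1]$, the Gaussian law on $\Lambda$ with covariance $\mathfrak g+sr$ has the positive density
$$Z_s=\prod_i(1+s\beta_i)^{-1/2}\exp\Big(\frac{s\beta_i\xi_i^2}{2(1+s\beta_i)}\Big)$$
with respect to the law of $\varphi|_\Lambda$. In particular,
$$d_{TV}(\varphi_{\mathbb T}|_\Lambda,\varphi|_\Lambda)=\tfrac12E|Z_1-1|\in(0,1).$$

For complex $s$ near $[0,1]$, the product is holomorphic in $s$ and bounded in $L^1$. So $s\mapsto E[\Phi Z_s]$ is analytic there for every bounded function $\Phi$ of $\varphi|_\Lambda$. Testing against exponentials shows that the chaos expansion of $Z_s$, for small $s$, is $\sum_k\frac{s^k}{2^kk!}:(\sum_i\beta_i\xi_i^2)^k:$, where colons denote Wick products. Therefore
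$$\frac{d^k}{ds^k}E[\Phi Z_s]\Big|_{s=0}=2^{-k}\sum_{j_1,\dots,j_k}c_{j_1}\cdots c_{j_k}E\big[\Phi:\varphi(V_{j_1})^2\cdots\varphi(V_{j_k})^2:\big].\tag{26}$$

### The interlacement occupation field

Put $\mathfrak n=uN^{d-2}$, and let $\lambda$ be the intensity of trajectories at level $u$. For a trajectory $\mathbf w$ and $V\in C_c^\infty(\mathbb R^d)$, set
$$\bar V(\mathbf w)=N^{-2}\sum_iV(\mathbf w_i/N),\qquad f_V=\frac{\bar V}{\sqrt{2\mathfrak n}},\qquad\varphi_N(V)=I_1(f_V).$$
Thus $\varphi_N$ is the centred, rescaled occupation field.

By (I), $\int f_V^2\,d\lambda\to\|V\|^2$. Kac's moment formula gives $\int|\bar V|^pd\lambda\le C_V\mathfrak n$. The higher cumulants therefore vanish in the limit, and $\varphi_N\to\varphi$ in finite-dimensional distributions (compare [S2]).

Jointly with this, $I_p(f_{V^1}\otimes\dots\otimes f_{V^p})$ converges to $:\varphi(V^1)\cdots\varphi(V^p):$ and stays bounded in $L^2$. This follows by induction from the Poisson product formula for $I_1I_p$. That formula differs from the Wick recursion only by integrals containing a pointwise product $f_Vf_{V'}$, and such products tend to zero in $L^2(\lambda)$.

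Let $G_N$ be arbitrary $[0,1]$-valued functions of the profile. Pass to a subsequence along which $(G_N(L^u),\varphi_N)$ converges in law to some $(G_\infty,\varphi)$. This is done first for a countable dense set of test functions, and extends to all of them by $L^2$ approximation. Put $\Phi=E[G_\infty\mid\varphi]\in[0,1]$, so that $EG_N(L^u)\to E\Phi$.

**Proposition 11.** The variable $\Phi$ is measurable with respect to $\varphi|_\Lambda$. If $m=u/v+O(1)$, then $W_mG_N(0)\to E[\Phi Z_1]$ along the subsequence.

*Proof.* **Step 1: integration by parts.** For $h\in C_c^\infty(\mathbb R^d)$, define
$$Jh(\gamma)=h(\gamma^-/N)+h(\gamma^+/N)+N^{-2}\sum_{0<i<|\gamma|}\mathcal Lh(\gamma_i/N),$$
$$\partial_h=\frac u{\sqrt{2\mathfrak n}}\sum_{\gamma\in\Gamma}\mu(\gamma)Jh(\gamma)D_\gamma.$$
By Lemma 3, the kernel of $\partial_h$ has $L^2(\mu)$ norm at most $C\|h\|_{C^2}$. We claim that
$$\partial_{h^1}\cdots\partial_{h^p}R_uG_N(0)\to E\big[\Phi:\varphi(\mathcal Lh^1)\cdots\varphi(\mathcal Lh^p):\big].\tag{27}$$

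By (2), this holds with each $\partial_h$ replaced by $\mathcal D_V=\int f_V(\mathbf w)D_{\ell(\mathbf w)}\,d\lambda$, where $V=\mathcal Lh$. Since $\varepsilon\asymp1$, Cauchy–Schwarz shows that the list of a trajectory hitting $B$ is tame with weight $\bar V$. Lemma 5 gives
$$\mathcal D_V=\tilde\partial_h+\sqrt{\mathfrak n}\,\mathcal O_2,\qquad\tilde\partial_h=\sqrt{\mathfrak n}\,\mathcal O_1.$$
Here $\tilde\partial_h$ is defined like $\partial_h$, with $Jh(\gamma)$ replaced by the mean of $\bar V$ given an occurrence of $\gamma$.

By (9), the terms of the product that contain a remainder contribute $O(\mathfrak n^{p/2}\mathfrak n^{-(p+1)/2})=o(1)$. By (I), the conditional mean of $\bar V$ is $Jh(\gamma)+o(1)$ uniformly in $\gamma$, because $N^{-2}\sum_yg(x-y)V(y/N)=h(x/N)+o(1)$. By (8) and Cauchy–Schwarz we may therefore replace $\tilde\partial_h$ by $\partial_h$. This proves (27).

**Step 2: measurability.** The variable $\Phi$ does not depend on $a'$ or $a''$. If $h^1$ is supported off $\bar\Lambda$, choose $a''$ so close to $a$ that $Jh^1=0$. The right side of (27) then vanishes for all $h^2,\dots,h^p$.

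These functions $\mathcal Lh^1$ are dense in $\mathcal H_\Lambda^\perp$. Indeed, under $V\mapsto\mathfrak g*V$ that space corresponds to the elements of $\dot H^1(\mathbb R^d)$ vanishing on $\Lambda$. Dilation, cutoff and mollification approximate them by smooth functions with compact support off $\bar\Lambda$. Hence every chaos kernel of $\Phi$ lies in a tensor power of $\mathcal H_\Lambda$, which proves measurability.

**Step 3: interpolation.** For $s\in[0,1]$ and $k\ge0$, put
$$\psi_{N,k}(s)=W_{\lfloor sm\rfloor}R^{m-\lfloor sm\rfloor}(mv\mathcal G)^kG_N(0).$$
Since $\mathcal Lr=-1$, equation (25) gives
$$\sum_jc_jJh_j(\gamma)Jh_j(\gamma')=\sum_{i,l\in\{+,-\}}r\Big(\frac{\gamma^i-\gamma'^l}N\Big)-\frac{2(|\gamma|+|\gamma'|-2)}{N^2}.$$
By (22), the right side is $4N^{d-2}k_N(\gamma,\gamma')+o(1)$, uniformly. So the kernels of $mv\mathcal G$ and $\frac12\sum_jc_j\partial_{h_j}^2$ are bounded in $L^2(\mu^2)$, and they differ by $o(1)$ in that norm.

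In $\psi_{N,k}(0)$ we may replace $R^m$ by $R_u$ at a cost $o(1)$. To see this, apply (21), at levels near $u/2$, to the function $R_{u/2}(mv\mathcal G)^kG_N$, which is bounded by (8). Now (8), (27) and (26) give
$$\psi_{N,k}(0)\to\frac{d^k}{ds^k}E[\Phi Z_s]\Big|_{s=0}.\tag{28}$$
The sums over $j$ converge uniformly in $N$, by (8) and (25).

For $s<1$, (8) also gives
$$|\psi_{N,k}(s)|\le\|R^{m-\lfloor sm\rfloor}(mv\mathcal G)^kG_N\|_\infty\le k!\Big(\frac C{1-s}\Big)^k,\tag{29}$$
with $C$ independent of $k$. Apply (18), with $\lfloor sm\rfloor$ in place of $m$, to the bounded function in (29). For fixed $k$ and $s<1$ this yields
$$\psi_{N,k}(s)=\psi_{N,k}(0)+\int_0^s\psi_{N,k+1}(s')\,ds'+o(1).\tag{30}$$

Apply Arzelà–Ascoli to the integrals. Every subsequence has a further subsequence along which all $\psi_{N,k}$ converge on $[0,1)$, and the limits satisfy $\psi_k'=\psi_{k+1}$. By (29), $\psi_0$ is analytic on $[0,1)$. By (28), it equals $E[\Phi Z_s]$ there.

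Finally, (30) also holds for $k=0$ and $s=1$. Moreover $|\psi_{N,1}|\le Cm\rho_m^2\le C$ on $[0,1]$, by (9). Letting $s\uparrow1$ gives $\psi_{N,0}(1)\to E[\Phi Z_1]$. ∎

### Conclusion

If $X_0,X_t\notin B'$, then $L^u_N=\Xi_t$. By (13) and Proposition 11,
$$E[G_N(L_N^u);X_0,X_t\notin B']=P[X_0,X_t\notin B']\,E[\Phi Z_1]+o(1).$$
An endpoint lies in $B'\setminus A$ with probability at most $2|B'\setminus A|/N^d$. Also, $P[X_0,X_t\notin A]\to(1-a^d)^2>0$. Letting $a''\downarrow a$, we obtain along the subsequence
$$E[G_N(L_N^u)\mid X_0,X_t\notin A]\to E[\Phi Z_1],\qquad EG_N(L^u)\to E\Phi.\tag{31}$$

**Part (ii).** Take $G_N=1_{E_N}$. Since $Z_1>0$, one limit in (31) vanishes exactly when the other does. This applies along a further subsequence of any subsequence, which proves (ii).

**Part (i).** Since $0\le\Phi\le1$, (31) bounds the upper limit of both distances by $\frac12E|Z_1-1|$.

For the lower limit, we show that the trace asymptotically determines $\varphi_N$ on $\Lambda$. Let $n_x$ be the number of interlacement visits to $x$, and put $\chi_x=-g(0)e^{u/g(0)}1\{x\notin\mathcal I^u\}$. By (I),
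$$E[n_y\mid x\notin\mathcal I^u]=u\big(1-g(x-y)/g(0)\big)^2.$$
Together with (I) and (24), this shows that $\operatorname{Cov}(n_x,n_y)$, $\operatorname{Cov}(\chi_x,n_y)$ and $\operatorname{Cov}(\chi_x,\chi_y)$ are all asymptotic to $2ug(x-y)$ as $|x-y|\to\infty$. The covariance of the field $n-\chi$ is therefore $o(g(x-y))$. Consequently
$$\tilde\varphi_N(V)=(2uN^{d+2})^{-1/2}\sum_xV(x/N)(\chi_x-E\chi_x)$$
differs from $\varphi_N(V)$ by $o(1)$ in $L^2$.

Take $G_N=F(\tilde\varphi_N(V^1),\dots,\tilde\varphi_N(V^p))$, where $V^i\in C_c^\infty(\Lambda)$ and $F$ is continuous with values in $[0,1]$. This is a function of the trace on $A$, and $\Phi=F(\varphi(V^1),\dots,\varphi(V^p))$. Such variables approximate $1\{Z_1>1\}$ in probability. So (31) bounds the lower limit of both distances from below by $\frac12E|Z_1-1|$.

**Part (iii).** If $P[L_N^u\in E_N]\to0$ for the unconditioned walk, the same holds for the conditioned walk, and (ii) applies.

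Conversely, suppose that $P[L^u\in E_N]\to0$. Then $\Phi=0$ for $G_N=1_{E_N}$. Proposition 11 and (13) give $P[\Xi_{t'}\in E_N]\to0$ whenever $t'=uN^d+O(N^2)$. For decreasing events, use $\Xi_t\le L_N^u$. For increasing events, extend the stationary walk by $KN^2$ steps at each end. Except with probability $Ce^{-cK}$, the total profile of its complete excursions dominates $L_N^u$. Let $N\to\infty$ and then $K\to\infty$. ∎

## References

[B] D. Belius, Gumbel fluctuations for cover times in the discrete torus, *Probab. Theory Related Fields* 157 (2013), 635–689.

[BGP1] D. F. de Bernardini, C. Gallesco, S. Popov, On uniform closeness of local times of Markov chains and i.i.d. sequences, arXiv:1610.02532.

[BGP2] D. F. de Bernardini, C. Gallesco, S. Popov, An improved decoupling inequality for random interlacements, arXiv:1809.05594.

[CT] J. Černý, A. Teixeira, Random walks on torus and random interlacements: macroscopic coupling and phase transition, *Ann. Appl. Probab.* 26 (2016), 2883–2914.

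[LL] G. Lawler, V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.

[LP] G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[PRS] A. Prévost, P.-F. Rodriguez, P. Sousi, Phase transition for the late points of random walk, arXiv:2309.03192.

[S1] A.-S. Sznitman, Vacant set of random interlacements and percolation, *Ann. of Math.* 171 (2010), 2039–2087.

[S2] A.-S. Sznitman, On scaling limits and Brownian interlacements, arXiv:1209.4531.

[TW] A. Teixeira, D. Windisch, On the fragmentation of a torus by random walk, arXiv:1007.0902.

[W] D. Windisch, Random walk on a discrete torus and random interlacements, *Electron. Commun. Probab.* 13 (2008), 140–150.
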